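\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mh}{\mathcal{M}_{-1}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Huxol's Limit Theorems for the Teichm\"uller Harmonic Map Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huxol identified two limits of the Teichm\"uller harmonic map flow as its coupling constant tends to zero. On a fixed time interval the limit is the harmonic map flow. After a rescaling of time, and for negatively curved targets, it is a flow through harmonic maps.

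We give short proofs of both theorems. The a priori estimates for the map all come from the maximum principle, and the rescaled limit is identified from the monotonicity of the energy. No small-energy regularity, bubbling analysis or evolution equation for the tension is needed.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected oriented surface of genus at least $2$, $\Mh$ is the set of smooth metrics on $M$ of Gauss curvature $-1$, and $(N,G)$ is a closed Riemannian manifold. For a fixed metric $g$, the energy
\[
E(u,g)=\frac12\int_M|du|_g^2\,dv_g
\]
of maps $u:M\to N$ has the tension field $\tau_g(u)=\tr_g\nabla du$ as its negative gradient. This leads to the \emph{harmonic map flow} of Eells and Sampson \cite{ES},
\begin{equation}\label{eq:hmf}
\pt u=\tau_g(u).
\end{equation}
Rupflin and Topping \cite{RT} let the metric move in $\Mh$ as well, in order to find branched minimal immersions. Their \emph{Teichm\"uller harmonic map flow} is
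\begin{equation}\label{eq:flow}
\pt u=\tau_g(u),\qquad \pt g=\frac{\eta^2}{4}\Rea P_g\Phi(u,g).
\end{equation}
Here $\eta>0$ is a coupling constant, $\Phi$ is the Hopf differential, and $P_g$ is the $L^2$-orthogonal projection onto the holomorphic quadratic differentials. The existence and uniqueness theory is due to Rupflin \cite{R}.

Huxol \cite[Theorems 1.1 and 1.2]{Hu} proved two theorems about the limit $\eta\downarrow0$, and the purpose of this note is to simplify their proofs. Unless another metric is named, $C^k$ norms are taken with respect to the initial metric $g_0$.

\begin{thm}[Huxol]\label{thm:eta}
Let $u_0:M\to N$ be smooth and let $g_0\in\Mh$. Suppose that the solution $u$ of \eqref{eq:hmf} with metric $g_0$ and $u(0)=u_0$ is smooth on $M\times[0,T]$. Then for small $\eta$ the solution $(u_\eta,g_\eta)$ of \eqref{eq:flow} starting at $(u_0,g_0)$ is smooth on $M\times[0,T]$, and as $\eta\downarrow0$:
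\begin{enumerate}
\item $g_\eta(t)\to g_0$ in every $C^k$, uniformly for $t\in[0,T]$;
\item $u_\eta\to u$ in $C^\infty(M\times[0,T])$.
\end{enumerate}
\end{thm}

Section \ref{sec:eta} contains the proof. To see the metric move in the limit, put $\kappa=4/\eta^2$ and $(u_\kappa,g_\kappa)(t)=(u_\eta,g_\eta)(\kappa t)$. This pair solves
\begin{equation}\label{eq:rescaled}
\pt u=\kappa\,\tau_g(u),\qquad \pt g=\Rea P_g\Phi(u,g).
\end{equation}
The limit of the maps will be identified under the following hypothesis.
\begin{itemize}
\item[(H)] $N$ has strictly negative sectional curvature, and $u_0$ is homotopic neither to a constant nor to a map into a closed geodesic.
\end{itemize}
Under (H), each smooth metric $g$ has exactly one harmonic map $\Hm(g)$ homotopic to $u_0$; see Theorem \ref{thm:ESH}.

\begin{thm}[Huxol]\label{thm:kappa}
Let $u_0:M\to N$ be smooth and let $g_0\in\Mh$. For a sequence $1\le\kappa\to\infty$, let $(u_\kappa,g_\kappa)$ be smooth solutions of \eqref{eq:rescaled} on $[0,T]$ starting at $(u_0,g_0)$. Suppose that the injectivity radii $\inj_{g_\kappa(t)}$ have a positive lower bound independent of $\kappa$ and $t$. This is automatic if $T\le T_0$, for a time $T_0=T_0(u_0,g_0)>0$. Then:
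\begin{enumerate}
\item A subsequence of $g_\kappa$ converges in $C^0([0,T],C^k)$, for all $k$, to a curve $g:[0,T]\to\Mh$.
\item Assume \textup{(H)} and put $u(t)=\Hm(g(t))$. Then the whole sequence $g_\kappa$ converges to $g$, the curve $g$ belongs to $C^1([0,T],C^k)$ for all $k$, and
\begin{equation}\label{eq:limit}
\pt g=\Rea\Phi(u,g).
\end{equation}
For all $k$ and all $\eps>0$, we have $u_\kappa(t)\to u(t)$ in $C^k$ uniformly for $t\in[\eps,T]$.
\end{enumerate}
\end{thm}

We prove this in Section \ref{sec:kappa}. The proof allows $[\eps,T]$ to be replaced by $[\eps_\kappa,T]$ whenever $\kappa\eps_\kappa\to\infty$. Finite-time degeneration of the limit flow has since been studied by Robertson and Rupflin \cite{RR}. We know of no proofs of the two theorems other than Huxol's.

In \cite{Hu}, Theorem \ref{thm:eta} is obtained from small-energy regularity, a local energy inequality and an iteration over short time intervals. For Theorem \ref{thm:kappa}, the tension is first shown to be small at every positive time by means of its evolution equation. A bubbling argument and parabolic $L^p$ theory turn this into bounds on the map. A second bubbling argument, with Mumford compactness, shows that the map is nearly harmonic. The projection is then handled by a Poincar\'e inequality for quadratic differentials and a uniform $L^1$ bound for $P_g$.

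We need none of these steps, mainly because we prove compactness before considering the tension. The maximum principle bounds the maps $u_\kappa(t)$ in every $C^k$, uniformly in $\kappa$ and down to $t=0$. It is then enough that the tension be small at \emph{one} time shortly before $t$, and the energy identity supplies such a time. At that time the map is close to the unique energy minimiser. As the energy cannot increase, it is still close at time $t$. Theorem \ref{thm:eta} follows from the same derivative estimates and a continuity argument.

\begin{rmk}
The individual tools are classical, and we credit them where they appear. In particular, the gradient bound is that of \cite{ES}. Rupflin and Topping \cite{RTneg} point out that it is lost for \eqref{eq:flow} in general, but it survives while the injectivity radius is bounded below. From \cite{Hu} we keep the use of Arzel\`a--Ascoli for the metrics, and the idea of deducing uniqueness of the limit from the regular dependence of $\Hm(g)$ on $g$. Besides textbook material, we quote only the two theorems in the appendix, both of which are needed to state the results.
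\end{rmk}

\section{The Limit on a Fixed Time Interval}\label{sec:eta}

We first estimate the metric, then the map, and then prove Theorem \ref{thm:eta}. The estimates are made on time intervals of length up to $\kappa T$, so that they also serve in Section \ref{sec:kappa}.

Embed $N$ isometrically in $\R^n$. Then $\tau_g(u)=\Delta_gu+g^{ij}A(u)(\partial_iu,\partial_ju)$, where $A$ is the second fundamental form, which we extend smoothly to $\R^n$. Taking real parts identifies quadratic differentials with trace-free symmetric $2$-tensors, isometrically up to a constant factor. The holomorphic ones correspond to the \emph{horizontal} tensors, those which are also divergence-free \cite{Tr}. Thus $F(u,g):=\Rea P_g\Phi(u,g)$ is the orthogonal projection of
\[
\Rea\Phi(u,g)=2u^*G-|du|_g^2\,g
\]
onto the horizontal tensors. As $F$ is trace-free, the area form is constant along \eqref{eq:flow}. The first variation of $E$ gives the energy identity
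\begin{equation}\label{eq:energy}
\frac{d}{dt}E(u,g)=-\norm{\tau_g(u)}_{L^2(g)}^2-\frac{\eta^2}{16}\norm{F(u,g)}_{L^2(g)}^2,
\end{equation}
so $E(u,g)\le E_0:=E(u_0,g_0)$.

\begin{defn}
Fix $T,\delta>0$. A smooth solution of \eqref{eq:flow} on $[0,S]$ starting at $(u_0,g_0)$ is \emph{admissible} if $\kappa=4/\eta^2\ge1$, $S\le\kappa T$, and $\inj_{g(t)}\ge\delta$ for all $t\in[0,S]$.
\end{defn}

Constants may depend on $M,N,u_0,g_0,T,\delta$ and the number of derivatives taken, but never on $\eta$ or $S$. \emph{Bounded in $C^\infty$} means bounded in each $C^k$ by such a constant. We write $*$ for a linear combination of metric contractions with universal coefficients.

\subsection{Estimates for the metric}

The first lemma is an elementary special case of the theory of horizontal curves in \cite{R,RThor}. The comparison of norms follows \cite[Section 3]{RThor}.

\begin{lemma}\label{lem:metric}
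Along admissible solutions, $C^{-1}g_0\le g(t)\le Cg_0$ and
\[
\norm{\pt g}_{C^k(g(t))}+\norm{\pt g}_{C^k}\le C/\kappa\qquad\text{for every }k.
\]
In particular $g(t)$ is bounded in $C^\infty$. Moreover, there is $T_0>0$, depending only on $\inj_{g_0}$ and $E_0$, such that every smooth solution of \eqref{eq:flow} starting at $(u_0,g_0)$ has $\inj_{g(t)}\ge\frac12\inj_{g_0}$ for $t\le\kappa T_0$.
\end{lemma}

\begin{proof}
If $\inj_g\ge\delta$, every ball of radius $\delta$ is isometric to a fixed hyperbolic disc. The Cauchy estimates on this disc give $\norm{F}_{C^k(g)}\le C(k,\delta)\norm{F}_{L^2(g)}$. Since $|\Rea\Phi|_g\le\sqrt2\,|du|_g^2$,
\[
\norm{F}_{L^2(g)}^2=\langle F,\Rea\Phi\rangle_{L^2(g)}\le3E_0\norm{F}_{C^0(g)}\le C(\delta)E_0\norm{F}_{L^2(g)}.
\]
Hence $h:=\pt g=F/\kappa$ satisfies
\begin{equation}\label{eq:speed}
\norm{h}_{C^k(g(t))}\le C(k,\delta)E_0/\kappa .
\end{equation}
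Let $\Omega$ be a tensor field independent of $t$, and let $\nabla$ be the connection of $g(t)$. The time derivative of the Christoffel symbols is linear in $\nabla h$, so $\pt\nabla^l\Omega=\sum_{i=1}^l\nabla^ih*\nabla^{l-i}\Omega$. By \eqref{eq:speed}, the function $q=\sum_{l\le k}|\nabla^l\Omega|_{g(t)}^2$ satisfies $|\pt q|\le Cq/\kappa$. As $S\le\kappa T$, the metrics $g(t)$ and their $C^k$ norms are uniformly equivalent to those at time $0$. So \eqref{eq:speed} also bounds $\norm{h}_{C^k}$.

For the last claim take $\delta=\frac12\inj_{g_0}$. While $\inj_{g(t)}\ge\delta$, estimate \eqref{eq:speed} gives $g(t)\ge e^{-t/(\kappa T_0)}g_0$ for some $T_0=T_0(\delta,E_0)>0$. The injectivity radius is half the length of the shortest non-contractible loop. It is therefore at least $2e^{-1/2}\delta>\delta$ at such times $t\le\kappa T_0$, and the claim follows by continuity.
\end{proof}

Next we write down the projection, using the standard decomposition of trace-free tensors \cite{Y}; a related formula appears in \cite[Section 2]{R}. For a one-form $\omega$ put
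\[
(D_g\omega)_{ij}=\nabla_i\omega_j+\nabla_j\omega_i-(\dvg\omega)g_{ij},\qquad\Delta_g\omega=-\nabla^*\nabla\omega .
\]
Fix $\alpha\in(0,1)$ from now on.

\begin{lemma}\label{lem:projection}
For smooth $u:M\to N$ and $g\in\Mh$,
\begin{equation}\label{eq:projection}
F(u,g)=\Rea\Phi(u,g)+2D_g(1-\Delta_g)^{-1}\langle\tau_g(u),du\rangle .
\end{equation}
The right-hand side is defined for all maps $u:M\to\R^n$ and all metrics $g$. Near each smooth pair it is a smooth map from $C^{k+2,\alpha}$ to $C^{k,\alpha}$.
\end{lemma}

\begin{proof}
Differentiation gives $\dvg\Rea\Phi=2\langle\tau_g(u),du\rangle$. Since $\mathrm{Ric}_g=-g$, we have $\dvg D_g\omega=\Delta_g\omega-\omega$. So the right-hand side of \eqref{eq:projection} is divergence-free, and it is also trace-free. Every $D_g\omega$ is orthogonal to the horizontal tensors, by integration by parts. This proves \eqref{eq:projection}.

The operator $1-\Delta_g:C^{k+2,\alpha}\to C^{k,\alpha}$ depends smoothly on $g\in C^{k+2,\alpha}$. At any smooth metric it is positive and elliptic, hence invertible. Its inverse therefore depends smoothly on $g$ nearby, which gives the last claim.
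\end{proof}

Write \eqref{eq:flow} as $\pt U=V_1(\eta,U)$ for $U=(u,g)$, and define $V_{j+1}=(D_UV_j)V_1$. By Lemma \ref{lem:projection} and induction, $V_j$ is a smooth map $\R\times C^{k+2j,\alpha}\to C^{k,\alpha}$ near each smooth pair. By the chain rule, a solution that is continuous in time with values in every $C^k$ is smooth, and
\begin{equation}\label{eq:time}
\pt^jU=V_j(\eta,U).
\end{equation}

\subsection{Higher derivatives of the map}

We use Bernstein's method. See \cite{GH} for such estimates for the harmonic map flow, and \cite{Mu} for the calculus with an evolving domain metric.

In this subsection, pointwise norms and $\nabla$ refer to $g(t)$ and the pull-back connection on $u^*TN$. Let $R$ be the curvature tensor of $N$, with $\langle R(X,Y)Y,X\rangle$ having the sign of the sectional curvature. Put $\Box=\nabla_t-\Delta_{g(t)}$, where $\nabla_t=\pt$ on functions and on tensors on $M$. Since $\nabla_tdu=\nabla\tau_g(u)$ and $\mathrm{Ric}_g=-g$, the Weitzenb\"ock formula reads
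\begin{equation}\label{eq:bochner}
\Box\,du=du+\sum_iR\big(du(\cdot),du(e_i)\big)du(e_i)
\end{equation}
in an orthonormal frame $e_i$. With $h=\pt g$, the functions $f_j=|\nabla^jdu|^2$ satisfy
\begin{equation}\label{eq:fj}
\Box f_j=-2f_{j+1}+2\langle\Box\nabla^jdu,\nabla^jdu\rangle+h*\nabla^jdu*\nabla^jdu .
\end{equation}

\begin{lemma}\label{lem:higher}
If an admissible solution satisfies $|du|\le\Lambda$ on $M\times[0,S]$, then $u(t)$ is bounded in $C^\infty$, with constants depending also on $\Lambda$.
\end{lemma}

\begin{proof}
For a tensor $Z$ with values in $u^*TN$, commuting derivatives and using $\pt u=\tr\nabla du$ gives
\begin{align*}
\Box\nabla Z-\nabla\Box Z={}&(1+R*du*du)*\nabla Z\\
&+(\nabla h+R*du*\nabla du+\nabla R*du*du*du)*Z .
\end{align*}
By induction from \eqref{eq:bochner}, $\Box\nabla^jdu$ is therefore a finite sum of terms
\[
B*\nabla^{j_1}du*\dots*\nabla^{j_r}du,\qquad j_1+\dots+j_r\le j,
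\]
where $B$ is $1$, $\nabla^ah$ or $(\nabla^aR)\circ u$ for some $a\ge0$. Each $B$ is bounded, by Lemma \ref{lem:metric} and the compactness of $N$.

Let $j\ge1$ and suppose that $f_0,\dots,f_{j-1}$ are bounded. Each of the terms above has at most one factor $\nabla^jdu$. So \eqref{eq:fj} gives, for some $C_1\ge1$,
\[
\Box f_j\le C_1(1+f_j),\qquad\Box f_{j-1}\le-2f_j+C_1 .
\]
Then $\varphi=f_j+C_1f_{j-1}$ satisfies $\Box\varphi\le C-\varphi$. The maximum principle yields $\varphi\le\max\{C,\max_M\varphi(0)\}$, whatever the value of $S$. By induction, every $f_j$ is bounded.

In coordinates on $M$, the tensor $\nabla^jdu$ differs from the partial derivatives of $u:M\to\R^n$ of order $j+1$ by terms involving only lower derivatives of $u$ and derivatives of $A$ and $g(t)$. The $C^k$ bounds follow inductively, using Lemma \ref{lem:metric}.
\end{proof}

\subsection{Convergence to the harmonic map flow}

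\begin{proof}[Proof of Theorem \ref{thm:eta}]
Take $\delta=\frac12\inj_{g_0}$, and let $\eta$ be so small that $\kappa\ge\max\{1,T/T_0\}$. Let $[0,T_\eta)$ be the maximal interval on which $(u_\eta,g_\eta)$ is smooth (Theorem \ref{thm:short}), and put $I=[0,T]\cap[0,T_\eta)$. By Lemma \ref{lem:metric}, the solution is admissible on $[0,S]$ for each $S\in I$, and
\begin{equation}\label{eq:gclose}
\norm{g_\eta(t)-g_0}_{C^k}\le C\eta^2\qquad(t\in I).
\end{equation}

Put $w=u_\eta-u$, and let $S\in I$ be such that $\norm{w(t)}_{C^1}\le1$ on $[0,S]$. By Lemma \ref{lem:higher}, $u_\eta$ is bounded in $C^\infty$ on $[0,S]$. With \eqref{eq:gclose} this gives $\pt u_\eta=\tau_{g_0}(u_\eta)+O(\eta^2)$. Subtracting the equation for $u$, we obtain
\[
|(\pt-\Delta_{g_0})w|\le C(|w|+|dw|+\eta^2),
\]
where norms now refer to $g_0$. Hence
\[
(\pt-\Delta_{g_0})|w|^2\le-2|dw|^2+C|w|(|w|+|dw|+\eta^2)\le C(|w|^2+\eta^4).
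\]
As $w(0)=0$ and $S\le T$, the maximum principle gives $|w|\le C\eta^2$. By interpolation,
\begin{equation}\label{eq:uclose}
\norm{w(t)}_{C^k}\le C\norm{w(t)}_{C^0}^{1/2}\norm{w(t)}_{C^{2k}}^{1/2}\le C\eta
\end{equation}
on $[0,S]$. For small $\eta$ this improves the assumption $\norm{w}_{C^1}\le1$ to $\norm{w}_{C^1}\le\frac12$. By continuity the assumption, and with it \eqref{eq:uclose}, holds on all of $I$.

If $T_\eta\le T$, then $\pt u_\eta$ and $\pt g_\eta$ are bounded in $C^\infty$ on $[0,T_\eta)$, and $g_\eta\ge C^{-1}g_0$. So the solution has a smooth limit in $C^\infty(M,N)\times\Mh$ as $t\uparrow T_\eta$. Restarting the flow there extends it, smoothly by \eqref{eq:time}, which contradicts maximality. Thus $I=[0,T]$.

By \eqref{eq:gclose} and \eqref{eq:uclose}, $U_\eta=(u_\eta,g_\eta)$ converges to $U_0=(u,g_0)$ in $C^0([0,T],C^k)$ for every $k$. The pair $U_0$ solves \eqref{eq:flow} with $\eta=0$. So \eqref{eq:time} and the continuity of $V_j$ give the same convergence for all time derivatives.
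\end{proof}

\section{The Limit in Rescaled Time}\label{sec:kappa}

We turn to Theorem \ref{thm:kappa}. We first check that nonpositive curvature supplies the gradient bound assumed in Lemma \ref{lem:higher}. We then identify the limits of the maps, and finally the limit of the metrics.

\subsection{A bound on the energy density}

The following is the heat equation comparison of Eells and Sampson \cite{ES}, carried out for a moving metric. It concerns the unscaled flow \eqref{eq:flow}.

\begin{lemma}\label{lem:gradient}
If $N$ has nonpositive sectional curvature, then $|du|\le C$ along admissible solutions. Consequently $u(t)$ is bounded in $C^\infty$.
\end{lemma}

\begin{proof}
Let $f=|du|_{g(t)}^2$ and $m(t)=\max_Mf(t)$. By \eqref{eq:bochner}, \eqref{eq:fj} and the sign of the curvature, $\Box f\le C_1f$ for some $C_1\ge1$. In particular $m(t)\le e^{C_1}m(0)$ for $t\le1$.

Given $[s,s+1]\subset[0,S]$, let $w$ solve the scalar heat equation $\Box w=0$ on this interval, with $w(s)=f(s)$. The maximum principle and the constancy of the area form give
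\[
0\le f\le e^{C_1}w,\qquad\int_Mw(s+1)\,dv=\int_Mf(s)\,dv\le2E_0 .
\]
The computation for $f$, with target $\R$, shows that $\Box|dw|^2\le C_1|dw|^2$. Also $\Box w^2=-2|dw|^2$. Thus $\Box\big((t-s)|dw|^2+C_1w^2\big)\le0$, and so $|dw(s+1)|\le\sqrt{C_1}\,m(s)$.

Now compare the value of $w(s+1)$ at a point with its mean over the ball of radius $r\le\delta$ about that point. The ball has area at least $\pi r^2$, so
\[
m(s+1)\le e^{C_1}\Big(r\sqrt{C_1}\,m(s)+\frac{2E_0}{\pi r^2}\Big).
\]
Fixing $r$ small, we get $m(s+1)\le\frac12m(s)+C$. Hence $m$ is bounded independently of $S$, and Lemma \ref{lem:higher} applies.
\end{proof}

\subsection{Convergence to harmonic maps}

From now on $(u_\kappa,g_\kappa)$ are as in Theorem \ref{thm:kappa}, and $t\in[0,T]$ is the rescaled time. The corresponding solutions of \eqref{eq:flow} are admissible on $[0,\kappa T]$. By \eqref{eq:energy}, the energy is non-increasing and
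\begin{equation}\label{eq:dissipation}
\int_0^T\norm{\tau_{g_\kappa}(u_\kappa)}_{L^2}^2\,dt\le E_0/\kappa .
\end{equation}
Combining such an estimate with compactness is a familiar approach to singular limits of gradient flows; see for example \cite{AR}.

\begin{prop}\label{prop:maps}
Assume \textup{(H)}, and let $\kappa\to\infty$ along a subsequence for which $g_\kappa\to g$ in $C^0([0,T],C^k)$ for all $k$. If $t_\kappa\in[0,T]$ satisfy $t_\kappa\to t$ and $\kappa t_\kappa\to\infty$, then $u_\kappa(t_\kappa)\to\Hm(g(t))$ in $C^\infty$.
\end{prop}

\begin{proof}
Put $\rho_\kappa=\min\{t_\kappa,\kappa^{-1/2}\}$, so that $\rho_\kappa\to0$ and $\kappa\rho_\kappa\to\infty$. By \eqref{eq:dissipation} there is $s_\kappa\in[t_\kappa-\rho_\kappa,t_\kappa]$ with
\[
\norm{\tau_{g_\kappa}(u_\kappa)(s_\kappa)}_{L^2}^2\le\frac{E_0}{\kappa\rho_\kappa}\to0 .
\]
Both $g_\kappa(s_\kappa)$ and $g_\kappa(t_\kappa)$ converge smoothly to $g(t)$, which is a metric by Lemma \ref{lem:metric}. By Lemma \ref{lem:gradient} and Arzel\`a--Ascoli, every subsequence has a further subsequence along which
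\[
u_\kappa(s_\kappa)\to v,\qquad u_\kappa(t_\kappa)\to\tilde v\qquad\text{in }C^\infty .
\]
Both limits are homotopic to $u_0$. We have $\tau_{g(t)}(v)=0$, so $v=\Hm(g(t))$. Since $s_\kappa\le t_\kappa$, monotonicity of the energy gives $E(\tilde v,g(t))\le E(v,g(t))$. But $v$ is the unique minimiser in its homotopy class (Theorem \ref{thm:ESH}), so $\tilde v=\Hm(g(t))$.
\end{proof}

\subsection{The limit flow}

\subsubsection{Existence and convergence}

The limit equation \eqref{eq:limit} is an ordinary differential equation in a Banach space. This rests on the following fact, which goes back to Sampson \cite{Sa} and Eells and Lemaire \cite{EL}. We include a proof after that of the theorem.

\begin{prop}\label{prop:ift}
Assume \textup{(H)}. Let $\bar g$ be a smooth metric and let $k\ge1$. On a $C^{k,\alpha}$-neighbourhood of $\bar g$, the map $\Hm$ extends to a smooth map into $C^{k+1,\alpha}(M,\R^n)$. Hence $X(g):=\Rea\Phi(\Hm(g),g)$ is a smooth map from this neighbourhood to $C^{k,\alpha}$.
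\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Lemma \ref{lem:metric} provides $T_0$. In rescaled time it also gives $\norm{\pt g_\kappa}_{C^k}\le C$ for each $k$, and $g_\kappa\ge C^{-1}g_0$. By Arzel\`a--Ascoli and a diagonal argument, every subsequence has a further subsequence converging in $C^0([0,T],C^k)$ for all $k$. The limit $g(t)$ is positive definite and has curvature $-1$. This proves Claim 1.

Assume (H), take any such limit $g$, and put $u(t)=\Hm(g(t))$. For each $t>0$, Proposition \ref{prop:maps} gives $u_\kappa(t)\to u(t)$ in $C^\infty$. Since $\tau_g(u)=0$, Lemma \ref{lem:projection} shows that
\[
\pt g_\kappa(t)=F(u_\kappa(t),g_\kappa(t))\to F(u(t),g(t))=X(g(t))\qquad\text{in }C^\infty .
\]
By bounded convergence,
\begin{equation}\label{eq:integral}
g(t)=g_0+\int_0^tX(g(s))\,ds\qquad(0\le t\le T).
\end{equation}
By Proposition \ref{prop:ift}, $u$ and $X(g)$ are continuous on $[0,T]$ with values in every $C^k$. So $g\in C^1([0,T],C^k)$ and \eqref{eq:limit} holds.

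The vector field $X$ is Lipschitz in $C^{1,\alpha}$ near each smooth metric. By Picard's uniqueness theorem, the set of times at which two limits satisfying \eqref{eq:integral} agree is open. It is also closed and contains $0$. Thus all subsequential limits coincide, and the whole sequence $g_\kappa$ converges.

Finally, let $\kappa\eps_\kappa\to\infty$, for instance $\eps_\kappa=\eps$. If $\sup_{[\eps_\kappa,T]}\norm{u_\kappa-u}_{C^k}$ did not tend to $0$, then along a subsequence there would be times $t_\kappa\in[\eps_\kappa,T]$, converging to some $t$, with $\norm{u_\kappa(t_\kappa)-u(t_\kappa)}_{C^k}\ge c>0$. This is impossible, since $u_\kappa(t_\kappa)\to u(t)$ by Proposition \ref{prop:maps} and $u(t_\kappa)\to u(t)$ by continuity. This proves Claim 2.
\end{proof}

\subsubsection{Dependence of the harmonic map on the metric}

\begin{proof}[Proof of Proposition \ref{prop:ift}]
Let $v=\Hm(\bar g)$, and let $\Pi$ be the pointwise orthogonal projection of $\R^n$ onto $v^*TN$. The map
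\[
\Theta(\xi,g)=\Pi\,\tau_g(\exp_v\xi)
\]
is smooth from a neighbourhood of $(0,\bar g)$ in $C^{k+1,\alpha}(v^*TN)\times C^{k,\alpha}$ to $C^{k-1,\alpha}(v^*TN)$. For small $\xi$, the projection $\Pi$ is injective on the tangent spaces of $N$ along $\exp_v\xi$. So $\Theta(\xi,g)=0$ exactly when $\exp_v\xi$ is $g$-harmonic. The derivative of $\Theta$ in $\xi$ at $(0,\bar g)$ is the Jacobi operator
\[
J\xi=\Delta_{\bar g}\xi+\sum_iR\big(\xi,dv(e_i)\big)dv(e_i).
\]
It is elliptic and self-adjoint, so it is an isomorphism if its kernel is trivial.

Suppose that $J\xi=0$ and $\xi\not\equiv0$. Then
\[
\int_M\Big(|\nabla\xi|^2-\sum_i\big\langle R(\xi,dv(e_i))dv(e_i),\xi\big\rangle\Big)=0 .
\]
As the curvature is strictly negative, $\xi$ is parallel, say of unit length, and $dv=\theta\otimes\xi$ for a one-form $\theta$. Fix $x_0\in M$, and let $\sigma:\R\to N$ be the geodesic with $\sigma'(0)=\xi(x_0)$. Along a path $c$ from $x_0$ to $x$, the curve $\xi\circ c$ in $TN$ has velocity $\theta(c')$ times the generator of the geodesic flow. Therefore
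\[
\xi(x)=\sigma'\Big(\int_c\theta\Big),\qquad v(x)=\sigma\Big(\int_c\theta\Big).
\]
If $\int_c\theta\ne0$ for some loop $c$ at $x_0$, then $\sigma$ is a closed geodesic containing $v(M)$. Otherwise $v$ factors through $\R$ and is homotopic to a constant. Both cases contradict (H).

The implicit function theorem now gives a $g$-harmonic map $\exp_v\xi(g)$, homotopic to $v$ and depending smoothly on $g$. For smooth $g$ it is smooth by elliptic regularity, so it equals $\Hm(g)$. The claim about $X$ follows, since $\Rea\Phi$ contains one derivative of the map and none of the metric.
\end{proof}

\appendix
\section{Appendix}

These are the two results quoted without proof.

\begin{thm}[{Rupflin \cite[Theorem 1.1 and Lemma 3.1]{R}}]\label{thm:short}
For every $\eta>0$, every smooth $u_0:M\to N$ and every $g_0\in\Mh$, the system \eqref{eq:flow} has a smooth solution starting at $(u_0,g_0)$, with $g(t)\in\Mh$, on a time interval of positive length. Solutions are determined by their initial data, even among weak solutions with non-increasing energy.
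\end{thm}

\begin{thm}[Eells--Sampson \cite{ES}, Hartman \cite{Ha}]\label{thm:ESH}
Let $g$ be a smooth metric on $M$, and let $N$ have strictly negative sectional curvature. Every smooth map $M\to N$ is homotopic to a harmonic map of no greater energy. A harmonic map whose image is neither a point nor a closed geodesic is the only harmonic map in its homotopy class.

Consequently, under \textup{(H)}, the class of $u_0$ contains exactly one harmonic map $\Hm(g)$. It minimises $E(\cdot,g)$ among the smooth maps in that class and, as minimisers are harmonic, it is the only minimiser.
\end{thm}

\end{document}
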